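\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\subset{\subseteq}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Real Smirnov functions with prescribed valence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the valence functions of real Smirnov functions, whether the valence is finite or infinite. Four explicit conditions are necessary. They are sufficient when the non-real points at which the valence drops lie in a relatively closed set of capacity zero. In general they are sufficient up to an increasing relabeling of the values at those points, and we show that the relabeling cannot be dispensed with. In the infinite case the function can be chosen in $H^p$ for all $p<1$, which is best possible. These results extend the range and valence theorems of Ferguson and Ross and answer their question on valence along the real line. The proofs use a count of critical points, a construction of Riemann surfaces over the function $z-4\tan z$, and the Nevanlinna counting function.
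\end{abstract}

\maketitle

\section{Introduction}

This paper is about how often a real Smirnov function can take each of its values. The Smirnov class $N^+$ consists of the quotients $b/a$ of bounded analytic functions on the unit disk $\D$ with $a$ outer. Those with real radial limits almost everywhere on the circle $\T$ form the class $N^+_\R$ of real Smirnov functions \cite{GMR, Helson}. The \emph{valence function} $v_\phi$ of a non-constant $\phi$ assigns to $w\in\C$ the number of zeros of $\phi-w$ in $\D$, counted with multiplicity. Ferguson and Ross \cite{FR} found the possible ranges $\{v_\phi>0\}$, and they described the finite valence functions by means of trees. Here we treat all valence functions together. Our two main theorems, whose terms are defined below, are these.

\begin{Theorem*}
The valence function of a non-constant real Smirnov function is admissible. Conversely, an admissible function is such a valence function if its exceptional set lies in a relatively closed subset of $\C\setminus\R$ of capacity zero. Every admissible function becomes such a valence function after a strictly increasing relabeling of its values on the exceptional set. When the valence is unbounded, the real Smirnov function can be chosen in $H^p$ for all $p<1$.
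\end{Theorem*}

\begin{Theorem*}
Every compact subset of $\C\setminus\R$ of positive capacity contains the exceptional set of an admissible function which is not the valence function of any real Smirnov function.
\end{Theorem*}

The first restrictions on $v_\phi$ come from operator theory. For $\phi\in N^+_\R$, multiplication by $\phi$ is a densely defined symmetric Toeplitz operator $T_\phi$ on $H^2$ \cite{Helson, Sarason}. Let $\C_\pm$ be the open upper and lower half planes, and let $\Theta_w$ be the inner factor of $\phi-w$. We assign degree $\infty$ to an inner function that is not a finite Blaschke product, and we call a set of logarithmic capacity zero \emph{polar}. The following facts about a non-constant $\phi\in N^+_\R$ are collected in \cite[Secs.~1, 3]{FR}.
\begin{enumerate}[(F1)]
\item The degree of $\Theta_w$ has a constant value $m$ on $\C_+$ and a constant value $n$ on $\C_-$. These are the deficiency indices of $T_\phi$.
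\item $\phi$ is rational if and only if $m+n<\infty$ (Helson \cite{Helson}).
\item $\Theta_w$ is a Blaschke product for all $w$ outside a polar set (Rudin \cite{Rudin}).
\end{enumerate}

For $v:\C\to\N_0\cup\{\infty\}$ put
$$c(v)=\sum_{k\geq1}\big(\text{number of components of }\{x\in\R: v(x)\geq k\}\big).$$
We call $v$ \emph{admissible of type} $(m,n)$, where $m,n\in\N_0\cup\{\infty\}$, if the following hold.
\begin{enumerate}[({A}1)]
\item $v$ is lower semicontinuous, and $\{v>0\}$ is non-empty and connected.
\item If $m<\infty$, then $v=m$ on $\C_+$. If $m=\infty$, then $v=\infty$ on $\C_+$ outside a polar set. The same holds for $n$ and $\C_-$.
\item $c(v)\leq m+n-1$.
\item If $m=n<\infty$, then $\{x\in\R:v(x)=m\}$ is an interval, possibly empty, other than $\R$.
\end{enumerate}
Semicontinuity forces $v\leq\min(m,n)$ on $\R$. Conditions (A3) and (A4) are vacuous when $m+n=\infty$. The \emph{exceptional set} of $v$ is the polar $F_\sigma$ set
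$$S(v)=\{w\in\C_+:v(w)<m\}\cup\{w\in\C_-:v(w)<n\}.$$
It does not meet a half plane whose index is finite.

Let us compare this with earlier work. In \cite{FR} each possible range is attained by a function lying in $H^p$ for $p<1/4$, with no control of the valence. For $m+n<\infty$, the valence functions are shown there to be those that come from a plane valence tree, and a few small types are worked out by listing the trees. Section 3 of that paper asks, for arbitrary $m,n\in\N_0\cup\{\infty\}$, which closed subsets of $\R$ can be omitted and what the valence on the rest of $\R$ can be. Our first theorem answers both questions for every $(m,n)$. It also replaces the search for a tree by (A3) and (A4), and it raises the exponent $1/4$ to the optimal value $1$.

Functions of type $(m,0)$ are Cayley transforms of inner functions, about which more is known. The values taken finitely often by an inner function of infinite degree form a polar $F_\sigma$ set \cite{McL}. Stephenson prescribed valences on closed polar sets under additional hypotheses \cite{St1}, and he later showed that the values taken finitely often can be dense \cite{St2}. For type $(\infty,0)$ our existence theorem overlaps with his work and should be read as a refinement of it. We borrow from \cite{St2} (see also \cite{Bishop}) the idea of enlarging a surface in stages until its unwanted boundary has small harmonic measure. From \cite{FR} we borrow the welding of half planes along a tree.

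Two examples show what to expect.

\begin{Example}
The Koebe function has type $(1,1)$ and range $\C\setminus(-\infty,-\frac14]$. Its valence function determines it up to an automorphism of $\D$, and it is not in $H^{1/2}$. So the assertion about $H^p$ does not extend to finite valence.
\end{Example}

\begin{Example}
Let $\phi=\vartheta-4\tan\vartheta$, where $\vartheta(z)=i(1+z)/(1-z)$. The proof of Lemma \ref{model} shows that $v_\phi=1$ on $\C_+\cup\R$ and $v_\phi=\infty$ on $\C_-$. Both $\vartheta$ and $\tan\vartheta$ have positive imaginary part, so $\phi\in H^p$ for all $p<1$. All of our functions of infinite valence will be subordinate to this one, up to sign.
\end{Example}

\section{The main valence result}

Here is the precise form of the first theorem.

\begin{Theorem}\label{MT}
If $\phi\in N^+_\R$ is non-constant, then $v_\phi$ is admissible.

Conversely, let $v$ be admissible of type $(m,n)$, and let $K$ be a relatively closed polar subset of $\C\setminus\R$. Then there are $\phi\in N^+_\R$ and a strictly increasing $\omega:\N_0\to\N_0$ with $\omega(0)=0$ such that
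$$v_\phi(w)=\begin{cases}\omega(v(w)), & w\in S(v)\setminus K,\\ v(w), & \text{for all other } w\in\C.\end{cases}$$
If $m+n=\infty$, then $\phi$ can be taken to be the difference of two analytic maps of $\D$ into $\C_+$, and hence in $H^p$ for all $p<1$.
\end{Theorem}

In particular, $v_\phi=v$ everywhere when $S(v)\subset K$. For any admissible $v$, the function $\phi$ has range $\{v>0\}$, takes exactly the values in $\{v=\infty\}$ infinitely often, and has valence $v$ on $\R\cup K$. We record three special cases.

\begin{Corollary}
Let $1\leq m,n\leq\infty$ and let $E\subsetneq\R$ be closed. Some $\phi\in N^+_\R$ has valence $m$ on $\C_+$, valence $n$ on $\C_-$, and range $\C\setminus E$ if and only if $\R\setminus E$ has at most $m+n-1$ components and $(m,n,E)\neq(1,1,\varnothing)$.
\end{Corollary}

\begin{proof}
Necessity follows from (A3) and (A4). For sufficiency take $v=m$ on $\C_+$, $v=n$ on $\C_-$, $v=1$ on $\R\setminus E$, and $v=0$ on $E$.
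\end{proof}

\begin{Corollary}
Let $\Omega$ be a domain such that each of $\C_+$ and $\C_-$ is either disjoint from $\Omega$ or contained in $\Omega$ apart from a polar set. Then $\Omega$ is the range of a function in $N^+_\R\cap\bigcap_{p<1}H^p$.
\end{Corollary}

\begin{proof}
Take $v=\infty$ on $\Omega$ and $v=0$ elsewhere.
\end{proof}

By (A1) and (A2) these are all the possible ranges. They are the sets listed in \cite{FR}, with the understanding that the omitted set is closed in $\C$. The exponent is optimal, since an $H^1$ function with real boundary values is constant.

\begin{Corollary}
Let $F_0\subset F_1\subset\cdots$ be relatively closed polar subsets of $\D$. There are an inner function $\Theta$ and integers $0=\omega_0<\omega_1<\cdots$ such that $v_\Theta=\omega_k$ on $F_k\setminus F_{k-1}$ for $k\geq 0$, where $F_{-1}=\varnothing$, and $v_\Theta=\infty$ on the rest of $\D$.
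\end{Corollary}

\begin{proof}
Move the sets to $\C_+$ by a Cayley transform. Put $v(w)=\inf\{k:w\in F_k\}$ on $\C_+$ and $v=0$ elsewhere, apply Theorem \ref{MT}, and set $\Theta=(\phi-i)/(\phi+i)$.
\end{proof}

We prove the first half of Theorem \ref{MT} now. The converse occupies the next two sections.

\begin{proof}[Proof of Theorem \ref{MT}: necessity]
Write $v=v_\phi$. Hurwitz's theorem and the connectedness of $\phi(\D)$ give (A1), while (F1) and (F3) give (A2).

Suppose $m+n<\infty$. By (F2), $\phi$ is rational, and $\phi(1/\overline z)=\overline{\phi(z)}$. A point of $\C_+$ has $m$ preimages inside $\T$ and $n$ outside, so $\phi$ has degree $m+n$. All poles of $\phi$ lie on $\T$. Let $\widehat\R=\R\cup\{\infty\}$, regarded as a circle, and put $v(\infty)=0$.

If $m=n$ and $x$ is real, then by symmetry $v(x)=m$ exactly when $x\notin\phi(\T)$. Since $\phi(\T)$ is a connected subset of $\widehat\R$ containing $\infty$ and at least one other point, (A4) follows.

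Let $k_\zeta$ be the local degree of $\phi$ at $\zeta\in\T$. Near $\zeta$, the set $\phi^{-1}(\widehat\R)$ consists of $2k_\zeta$ arcs issuing from $\zeta$, each mapped bijectively onto a one-sided neighborhood of $\phi(\zeta)$. Two of these arcs lie in $\T$, and by symmetry $k_\zeta-1$ lie in $\D$. Hence, for $x\in\widehat\R$,
$$v(x-)+v(x+)-2v(x)=\sum_{\zeta\in\T,\ \phi(\zeta)=x}(k_\zeta-1).$$
The left side counts the endpoints at $x$ of the components of the sets $\{v\geq k\}\cap\R$. A rational function of degree $m+n$ has $2(m+n)-2$ critical points, counted with multiplicity. Summing over $x$ therefore gives $2c(v)\leq2(m+n)-2$, which is (A3).
\end{proof}

\section{Finite valence}

When $m+n<\infty$, the task is to produce a valence tree in the sense of \cite{FR}. The next lemma does this. Its orderings resemble those used for the periodicity theorem of Fine and Wilf \cite{FW}.

\begin{Lemma}\label{tree}
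Let $v$ be admissible of type $(m,n)$, where $1\leq n\leq m<\infty$. There is a tree with $m$ positive and $n$ negative nodes, each edge joining nodes of opposite sign, whose edges are labeled by open intervals (possibly empty) in such a way that labels meeting at a node are disjoint and each $x\in\R$ lies in exactly $v(x)$ labels.
\end{Lemma}

\begin{proof}
Let $c=c(v)$. List the left endpoints of the components of the sets $\{v\geq k\}\cap\R$ as $s_1\leq\dots\leq s_c$, and the right endpoints as $t_1\leq\dots\leq t_c$. Then $s_j<t_j$ and
\begin{equation}\label{count}
v(x)=\operatorname{card}\{j:s_j<x\}-\operatorname{card}\{j:t_j\leq x\}.
\end{equation}
Put $I_j=(s_j,t_j)$ for $j\leq c$, and $I_j=\varnothing$ for $c<j\leq m+n-1$. By \eqref{count}, each $x$ lies in $v(x)$ of these intervals. A point common to $I_i$ and $I_j$ lies in all the intervals with intermediate index. As $v\leq n$ on $\R$,
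\begin{equation}\label{far}
I_i\cap I_j=\varnothing\quad\text{whenever } |i-j|\geq n.
\end{equation}

Suppose $m>n$. Take a path with nodes $\alpha_0,\beta_1,\alpha_1,\dots,\beta_n,\alpha_n$, where the $\alpha_r$ are positive and the $\beta_r$ negative. Label $\alpha_{r-1}\beta_r$ by $I_{n+r}$ and $\beta_r\alpha_r$ by $I_r$. For each $j$ with $2n<j\leq m+n-1$, join a new positive node by an edge labeled $I_j$ to the node $\beta_r$ with $r\equiv j\pmod n$. This tree has $m$ positive nodes, and labels meeting at a node are disjoint by \eqref{far}.

Suppose $m=n$. If $n=1$, a single edge will do, so let $n\geq2$. We claim that $I_j\cap I_{j+n-1}\neq\varnothing$ for at most one $j$. Otherwise there are $j<k$ and points $x\in I_j\cap I_{j+n-1}$ and $x'\in I_k\cap I_{k+n-1}$. Then $v(x)=v(x')=n$, and \eqref{far} gives
$$x<t_j\leq s_{j+n}\leq s_{k+n-1}<x'.$$
But \eqref{count} gives $v(t_j)\leq(j+n-1)-j<n$, contrary to (A4).

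Now arrange $1,\dots,2n-1$ in a cycle by repeatedly adding $n-1$ modulo $2n-1$. Neighbors in this cycle differ by $n-1$ or by $n$, so at most one pair of neighbors has overlapping intervals. Cut the cycle at that pair, or anywhere if there is no such pair. Use the resulting list to label the edges of a path with $2n$ nodes of alternating sign.
\end{proof}

For $d\geq1$ let
$$R_d(z)=z-\sum_{k=1}^{d-1}\frac1{z-k}.$$
This function maps each of $\C_\pm$ properly onto itself with degree $d$. Its poles divide $\R$ into intervals $J_1,\dots,J_d$, each of which it maps increasingly onto $\R$. We refer to \cite[II.3C]{AS} for welding. By van Kampen's theorem, simply connected surfaces welded along boundary arcs in the pattern of a tree form a simply connected surface.

\begin{proof}[Proof of Theorem \ref{MT}: the converse for $m+n<\infty$]
Replacing $\phi$ by $-\phi$ and $v(w)$ by $v(-w)$ interchanges $m$ and $n$, so assume $m\geq n$. If $n=0$, take $\phi=i(1+z^m)/(1-z^m)$.

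Otherwise take the tree of Lemma \ref{tree} and delete the edges with empty labels. By (A1), some component of the resulting forest contains an edge, and so has nodes of both signs. Merge one node of every other component with a node of the same sign in this component. The result is again a tree.

The rest is the construction of \cite{FR}. To a node of sign $\pm$ that was formed from $d$ original nodes, assign a copy of $\C_\pm$ with the map $R_d$, and allot one of $J_1,\dots,J_d$ to each original node. For an edge labeled $I$, weld the two half planes along the parts of the allotted intervals that lie over $I$. We obtain a simply connected Riemann surface $X$ and an analytic $f:X\to\C$ with valence $v$.

The surface $X$ is not compact. It is not the plane either: an entire function of bounded valence is a polynomial and has constant valence, which (A4) excludes. So there is a conformal map $g$ of $\D$ onto $X$, and we put $\phi=f\circ g$. A function of valence at most $m$ belongs to $H^p$ for $p<1/(2m)$ (see \cite[Sec.~3]{FR}, following \cite{Hayman}), so $\phi\in N^+$. Compact subsets of $\C\setminus\R$ have compact preimages under $\phi$, so every finite radial limit of $\phi$ is real.
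\end{proof}

\begin{Example}
For type $(2,3)$, the ten trees listed in \cite{FR} reduce to the conditions that $v$ be lower semicontinuous, $v\leq2$ on $\R$, and $1\leq c(v)\leq4$. The function $1_{(0,5)}+1_{(1,2)}+1_{(3,4)}$ on $\R$ occurs in this type. It does not occur in type $(2,2)$, where it satisfies (A3) but not (A4).
\end{Example}

\section{Infinite valence}

We use the following standard facts about polar sets \cite{Ransford}. They have zero length, and the class is preserved by countable unions and by preimages under non-constant analytic maps. Removing a relatively closed polar set does not disconnect a domain. Also, the radial limits of a non-constant $H^p$ function lie in a given polar set only on a set of measure zero \cite[Sec.~2]{FR}.

Our surfaces will be built over the domain of the function
$$\Phi:\C_+\to\C,\qquad \Phi(z)=z-4\tan z.$$
This choice takes care of membership in $H^p$ from the outset.

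\begin{Lemma}\label{model}
The function $\Phi$ has an analytic right inverse $\psi$ on $\{\Im w>-1\}$, and it has an analytic right inverse near every point of $\C$. The sets $\Phi^{-1}(\C_+)=\psi(\C_+)$ and $\Phi^{-1}(\C_-)$ are connected.
\end{Lemma}

\begin{proof}
For $z=x+iy$ with $y>0$ we have
$$\Im\tan z=\frac{\sinh2y}{\cosh2y+\cos2x}\geq\tanh y.$$
So $\Im\Phi\leq y-4\tanh y$, which is negative for $0<y\leq2$ and less than $-1$ at $y=2$.

On the half plane $y\geq2$ we have $|\Phi'-1|\leq4/\sinh^22<1$, so $\Phi$ is injective there. It is also proper there, since $\Phi(z)-z$ is bounded. Hence the image of $\{y>2\}$ meets $\{\Im w>-1\}$ in a non-empty, open, relatively closed set, that is, in all of it. This gives $\psi$, and it shows that each $w$ with $\Im w\geq0$ has $\psi(w)$ as its only preimage. Since $\partial_y\Im\Phi=\Re\Phi'>0$ for $y\geq2$, every point of $\Phi^{-1}(\C_-)$ is joined within that set to the strip $0<y\leq2$ by a vertical segment. So $\Phi^{-1}(\C_-)$ is connected.

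Finally, let $w\in\C_-$ and regard $\Phi$ as meromorphic on $\C$. Because $\Phi(z+\pi)=\Phi(z)+\pi$, Picard's theorem shows that $\Phi(z)=w$ has infinitely many solutions. None is real, and by reflection only one lies in $\C_-$. At most two are critical points, since a critical point satisfies $\tan^2z=-3/4$ and $z=w+4\tan z$. So $w$ has a non-critical preimage in $\C_+$.
\end{proof}

Let $X$ be a simply connected Riemann surface with a base point $o$ and a non-constant analytic map $\theta:X\to\C_+$. Then there is a conformal map $g$ of $\D$ onto $X$ with $g(0)=o$. The function $f_X=\Phi\circ\theta\circ g$ is the difference of two maps into $\C_+$, so it lies in $H^p$ for all $p<1$. Put
$$\delta(X)=\int_0^{2\pi}|\Im f_X(e^{it})|^{1/2}\frac{dt}{2\pi}.$$
Thus $f_X\in N^+_\R$ if and only if $\delta(X)=0$.

\begin{Lemma}\label{cont}
If simply connected domains $X_j$ containing $o$ increase to $X$, then $\delta(X_j)\to\delta(X)$.
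\end{Lemma}

\begin{proof}
Let $\tau_j$ map $\D$ conformally onto $g^{-1}(X_j)$ with $\tau_j(0)=0$ and $\tau_j'(0)>0$. We may take $f_{X_j}=f_X\circ\tau_j$. The Schwarz lemma gives $\tau_j'(0)\to1$, so
$$\|\tau_j-z\|_{H^2}^2\leq2-2\tau_j'(0)\to0.$$
Hence $q\circ\tau_j\to q$ in $H^{1/2}$ for every polynomial $q$. Polynomials are dense in $H^{1/2}$, and composition with $\tau_j$ is a contraction by Littlewood's subordination theorem \cite{Duren}. Therefore $f_X\circ\tau_j\to f_X$ in $H^{1/2}$.
\end{proof}

Now fix $v$ and $K$ as in Theorem \ref{MT}, with $m+n=\infty$. By symmetry we may assume $n=\infty$. Let $W=\C\setminus\R$ if $m=\infty$, and let $W=\C_-$ if $m<\infty$. We may assume $K\subset W$. Put
$$E_j=K\cup\{w\in W:v(w)\leq j\}\quad(j\geq0),\qquad P=\bigcup_{j}E_j=K\cup S(v).$$
Each $E_j$ is polar and relatively closed in $W$, and $v=\infty$ on $W\setminus P$. A tilde will denote the preimage under $\Phi$ in $\C_+$.

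A \emph{patch} is a simply connected bordered Riemann surface $Y$, with interior $Y^\circ$, together with a continuous map $\theta:Y\to\C_+$ that is analytic and non-constant on $Y^\circ$ and has the following properties.
\begin{enumerate}[(P1)]
\item Compact subsets of $\Phi^{-1}(\C\setminus\R)$ have compact preimages in $Y$.
\item $\theta(\partial Y)\subset\wt W\setminus\wt P$. A closed discrete set of \emph{vertices} divides $\partial Y$ into open arcs, called \emph{edges}. The closure of each edge is mapped homeomorphically onto a compact smooth arc. Near each point of an edge, $\theta$ is a homeomorphism onto one side of that arc.
\end{enumerate}
We call the other side the \emph{free side} of the edge. The valence $v_Y$ of a patch is that of $\Phi\circ\theta$ on $Y^\circ$. Welding will always identify boundary points with the same $\theta$-value, from opposite sides.

We first assemble the required valence from disconnected pieces.

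\begin{Lemma}\label{basic}
There is a countably infinite family of patches $B$, each having an edge, with $\sum_Bv_B=v$ on $\C$. One of them has an edge over each component of $\wt W$.
\end{Lemma}

\begin{proof}
A \emph{grid} is a translate of the system of closed dyadic squares of side at most $1$. Call it \emph{good} if none of its lines meets $P$ or equals $\R$. Since $P$ has zero length, almost every translate is good.

Given a good grid and an open set $U$, consider the squares of the grid that lie in $U$ and on a neighborhood of which $\Phi$ has an analytic right inverse. Let $\mathcal Q(U)$ be the family of maximal such squares. By Lemma \ref{model}, these cover $U$ and form a locally finite family in $U$. Their interiors are disjoint. A square of $\mathcal Q(U)$ that lies in $W$ becomes a patch when we take $\theta$ to be a right inverse of $\Phi$.

Let $U_k=\{v\geq k\}$ for $k\geq1$. Form the families $\mathcal Q(U_k)$ using good grids no two of which have a line in common. For each component $I$ of $U_k\cap\R$, the squares of $\mathcal Q(U_k)$ that meet $I$ form a doubly infinite chain, in which consecutive squares share a vertical segment crossing $\R$. Their union $B_{k,I}$ is a topological strip. It contains $I$ in its interior, lies in $\{|\Im w|<1\}$, and has polygonal border disjoint from $\R\cup P$. A compact subset of $\C\setminus\R$ meets only finitely many squares of one grid that also meet $\R$.

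If $m=\infty$, take as patches all squares of the $\mathcal Q(U_k)$ that lie in $W$, together with all the $B_{k,I}$, with $\theta=\psi$ on the latter. There is at least one $B_{k,I}$ by (A1), and it has edges over both components of $\wt W$.

If $m<\infty$, again take all squares of the $\mathcal Q(U_k)$ that lie in $W$. Here $U_k\subset\C_-$ for $k>m$, so nothing more is needed when $m=0$. When $m\geq1$ we add one more patch. Start with $\C_+$ and $\theta=\psi\circ R_m$. For each $k\leq m$ and each component $I$ of $U_k\cap\R$, weld on $B_{k,I}\cap\{\Im w\leq0\}$, with $\theta=\psi$, along $J_k\cap R_m^{-1}(I)$. Only $m$ grids are involved, so (P1) holds. This patch has edges by (A1).

In every case, the pieces with index $k$ cover each point of $U_k\cap(\R\cup P)$ exactly once and cover no point outside $U_k$. So $\sum v_B=v$ on $\R\cup P$. A point of $W\setminus P$ lies in every $U_k$ and on the lines of at most two of the grids, so there $\sum v_B=\infty=v$. If $m<\infty$, the sum is $m$ on $\C_+$. The family is infinite because each $v_B$ is bounded.
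\end{proof}

To connect these patches and close up their edges, we use auxiliary pieces. A \emph{filler of level} $j$ is a compact disk $D$ with piecewise smooth boundary in a Riemann surface, together with a locally univalent analytic map $\theta$ of a neighborhood of $D$ into $\wt W\setminus\wt E_j$ such that $\theta(\partial D)$ misses $\wt P$. The valence $v_D$ of $\Phi\circ\theta$ on $D^\circ$ is bounded and vanishes outside $W\setminus E_j$. By the argument principle, it is constant near each point of $P$.

\begin{Lemma}\label{join}
Let $Y$ and $B$ be patches with edges over the same component of $\wt W$, and let $j\geq0$. One can form a patch by welding $Y$ and $B$ to a filler of level $j$ along compact subarcs of these edges.
\end{Lemma}

\begin{proof}
Removing $\wt E_j$ from that component leaves a domain containing the images of both edges. Choose a regular smooth path in this domain that leaves the first image transversally on its free side and reaches the second transversally from its free side. Thicken the path to an immersion $\sigma$ of $[0,1]\times[-\varepsilon,\varepsilon]$ into the domain, mapping the two ends injectively into the images of the edges. The set $\sigma^{-1}(\wt P)$ has zero length, so after decreasing $\varepsilon$ the two long sides miss it. With the conformal structure pulled back by $\sigma$, the rectangle is a filler. Weld its ends to $Y$ and $B$, and divide its long sides into finitely many edges.
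\end{proof}

\begin{Lemma}\label{fill}
Let $Y$ be a patch with a base point in $Y^\circ$, and let $j\geq0$ and $\varepsilon>0$. By welding finitely many fillers of level $j$ to $Y$ along compact subarcs of edges, one can form a patch $Y'$ with $\delta((Y')^\circ)<\varepsilon$.
\end{Lemma}

\begin{proof}
For an edge $e$, remove from $\wt W$ the set $\wt E_j$ and the two endpoints of $\theta(e)$. Let $\Omega_e$ be the component of the remainder that contains $\theta(e)$. A lift of $\theta(e)$ to the universal covering surface of $\Omega_e$ is a properly embedded smooth line, so it divides that surface into two half planes. Let $G_e$ be the closed half plane on the free side, and let $\theta$ on $G_e$ be the covering map. Delete the vertices of $Y$ and weld every $G_e$ along $e$. This gives a simply connected Riemann surface $\widehat Y$ without border. We claim that $\delta(\widehat Y)=0$.

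Let $V$ be the image under $\theta$ of the set of vertices. By (P1), it is closed and discrete in $\Phi^{-1}(\C\setminus\R)$. Let $\Delta$ be a closed disk in the open set $\Phi^{-1}(\C\setminus\R)\setminus(\wt E_j\cup V)$. The set $Y\cap\theta^{-1}(\Delta)$ is compact and contains no vertex. So it meets only finitely many edges, each in a compact set. In the universal covering surface of $\Omega_e$, the preimage of $\Delta$ is a locally finite union of disjoint closed disks. Only finitely many of these meet $\partial G_e$, and for all but finitely many $e$ none does. It follows that every component of $\theta^{-1}(\Delta)$ in $\widehat Y$ is compact.

Let $g$ map $\D$ conformally onto $\widehat Y$. The image of a radius leaves every compact subset of $\widehat Y$, so the center of $\Delta$ is not a radial limit of $\theta\circ g$. Hence every finite radial limit of $\theta\circ g$ lies in $\R\cup\Phi^{-1}(\R)\cup\wt E_j\cup V$. The union of $\wt E_j$, $V$, and the poles of $\tan z$ is polar. So almost every radial limit is a point at which $\Phi$ is continuous and real. This proves the claim.

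Identify each $G_e$ with the closed upper half plane by a diffeomorphism. Since $\theta^{-1}(\wt P)$ has zero length, almost every half disk centered at $0$ has boundary disjoint from it, and is then a filler of level $j$. Enumerate the edges. Form $Y_l$ by welding such half disks, of radius greater than $l$, to the first $l$ edges, with the radii increasing in $l$. The $Y_l$ are patches and their interiors increase to $\widehat Y$. By Lemma \ref{cont}, $\delta(Y_l^\circ)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}: the converse for $m+n=\infty$]
Let $Y_0$ be a patch from Lemma \ref{basic} with an edge over each component of $\wt W$, and fix a base point in $Y_0^\circ$. The operations of Lemmas \ref{join} and \ref{fill} preserve this property of the edges. Put the other patches from Lemma \ref{basic} on a waiting list. Each step below adds at most countably many patches to the list. We serve the list in diagonal order, so that every patch ever placed on it is used exactly once.

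At step $j\geq1$, join the next patch on the list to $Y_{j-1}$ by Lemma \ref{join}, and then apply Lemma \ref{fill} with $\varepsilon=1/j$. In both lemmas use fillers of level $j-1$. We obtain a patch $Y_j\supseteq Y_{j-1}$ with $\delta(Y_j^\circ)<1/j$.

Let $r_j$ be the sum of the valences of the finitely many fillers used in this step, and let $M_j=\max r_j$. We add further patches to make their contribution constant on $P\setminus E_{j-1}$. For $1\leq l\leq M_j$, let $O_{j,l}$ be the open set of points of $W\setminus E_{j-1}$ near which $r_j<l$. Add the squares of each $\mathcal Q(O_{j,l})$, for any good grid, to the list. Since $r_j$ is constant near each point of $P$, these squares cover a point $w\in P\setminus E_{j-1}$ exactly $M_j-r_j(w)$ times. So the fillers and the new squares of step $j$ have total valence
\begin{equation}\label{extra}
M_j\ \text{ on } P\setminus E_{j-1},\qquad 0\ \text{ on } E_{j-1}\cup(\C\setminus W).
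\end{equation}

The increasing union $X=\bigcup_jY_j^\circ$ is a simply connected Riemann surface with an analytic map $\theta:X\to\C_+$. By Lemma \ref{cont}, $\delta(X)=0$. Thus $\phi=f_X$ belongs to $N^+_\R$, and it is the difference of two maps into $\C_+$.

It remains to count. The surface $X$ is the disjoint union of the interiors of all the patches and fillers used and of the arcs along which they were welded. The map $\Phi\circ\theta$ sends those arcs into $W\setminus P$, where Lemma \ref{basic} already gives $v_\phi=\infty=v$. On $K\cup(\C\setminus W)$, Lemma \ref{basic} and \eqref{extra} give $v_\phi=v$. Finally, let $w\in S(v)\setminus K$ and $v(w)=k$. Then $w\notin E_{j-1}$ exactly when $j\leq k$, so $v_\phi(w)=\omega(k)$, where
$$\omega(k)=k+M_1+\dots+M_k.$$
This function is strictly increasing and $\omega(0)=0$.
\end{proof}

\section{Sets of positive capacity}

One would like to take $\omega(k)=k$ in Theorem \ref{MT}, so that the valence functions would be exactly the admissible functions. This is false, even for inner functions. In fact, the theorem fails for every relatively closed set $K$ of positive capacity.

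\begin{Theorem}\label{sharp}
Let $K\subset\C_+$ be compact and of positive capacity. There are finite sets $A_1\subset A_2\subset\cdots\subset K$ with the following property. If $\phi\in N^+_\R$ is non-constant and $v_\phi\leq k$ on $A_k$ for every $k$, then $v_\phi$ is a finite constant on $\C_+$.
\end{Theorem}

To deduce the second theorem of the introduction, assume by symmetry that the compact set lies in $\C_+$. Put $v(w)=\inf\{k:w\in A_k\}$ for $w\in\C$, where $\inf\varnothing=\infty$. This function is admissible of type $(\infty,\infty)$, and $S(v)$ is a countable subset of $K$. Since $K$ is uncountable, $v$ is infinite somewhere on $K$. By Theorem \ref{sharp}, no $v_\phi$ agrees with $v$ on $K$. Redefining $v$ to be $0$ off $\C_+$ gives an example of type $(\infty,0)$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Remove from $K$ every open disk with rational center and radius that meets $K$ in a polar set. What remains is a non-empty compact set $L$ in which no non-empty relatively open subset is polar.

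For $k\geq2$, let $\mathcal F_k$ be the set of pairs $(a,b)$ in the closed unit ball of $H^\infty$ such that $|b(0)-wa(0)|\geq1/k$ for all $w\in L$. We claim that there is $\varepsilon_k>0$ for which the following holds. If $(a,b)\in\mathcal F_k$, if $w,w'\in L$ satisfy $|w-w'|<\varepsilon_k$, and if $b-wa$ has more than $k$ zeros in $|z|\leq1-k^{-2}$, then $b-w'a$ has more than $k$ zeros in $\D$.

If not, Montel's theorem provides counterexamples for which $b_l-w_la_l$ and $b_l-w_l'a_l$ converge locally uniformly to the same function $h$, with $h(0)\neq0$. By Hurwitz's theorem $h$ has more than $k$ zeros in $|z|\leq1-k^{-2}$. Then $b_l-w'_la_l$ has more than $k$ zeros for large $l$, a contradiction.

Choose non-empty finite sets $A_1\subset A_2\subset\cdots\subset L$ so that, for $k\geq2$, every point of $L$ is at distance less than $\varepsilon_k$ from $A_k$. Let $\phi$ be as in the statement. Its boundary values are real, so $\phi(\D)\not\subset L$. After composing with an automorphism of $\D$, we may assume $\phi(0)\notin L$. Write $\phi=b/a$, with $a$ and $b$ in the unit ball of $H^\infty$ and $a$ zero free. Then $(a,b)\in\mathcal F_k$ for all $k\geq k_0$, for some $k_0\geq2$.

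For $w\in L$, list the zeros $z_1(w),z_2(w),\dots$ of $\phi-w$ in order of increasing modulus. For $k\geq k_0$, the claim shows that $|z_{k+1}(w)|>1-k^{-2}$ whenever this zero exists, and so $\log(1/|z_{k+1}(w)|)\leq2k^{-2}$. Consider the counting functions
$$\mathcal N(w)=\sum_j\log\frac1{|z_j(w)|},\qquad \mathcal N_r(w)=\sum_j\log^+\frac r{|z_j(w)|}\quad(0<r<1).$$
Each $\mathcal N_r$ is continuous on $L$ by Hurwitz's theorem. For $w\in L$ and $k\geq k_0$,
$$0\leq\mathcal N(w)-\mathcal N_r(w)\leq k\log\frac1r+\frac2{k-1}.$$
Thus $\mathcal N_r\to\mathcal N$ uniformly on $L$ as $r\to1$, and $\mathcal N$ is continuous on $L$.

Let $\mu_w$ be the singular measure of the inner factor $\Theta_w$. Evaluating the canonical factorization of $\phi-w$ at $0$ gives
$$\mu_w(\T)=\int_0^{2\pi}\log|\phi(e^{it})-w|\frac{dt}{2\pi}-\log|\phi(0)-w|-\mathcal N(w).$$
The integral is continuous for $w\in\C_+$ by dominated convergence, because $\phi(e^{it})$ is real and $\log^+|\phi(e^{it})|$ is integrable. So $w\mapsto\mu_w(\T)$ is continuous on $L$. By (F3) it vanishes outside a polar set, hence on a dense subset of $L$, hence on all of $L$.

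For $w\in A_1$, then, $\Theta_w$ has no singular factor and at most one zero. By (F1), $\Theta_w$ is a finite Blaschke product of one fixed degree for all $w\in\C_+$.
\end{proof}

\begin{Remark}
For the function $v$ constructed above, Theorem \ref{MT} shows that some $\omega\circ v$ is a valence function, although $v$ is not. The two have the same level sets. So when the closure of $S(v)$ in $\C\setminus\R$ has positive capacity, exact realizability can depend on how fast the values of $v$ grow compared with how densely its level sets are spread. We do not determine which rates of growth are possible.
\end{Remark}

\end{document}
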